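\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[A short proof of the Bugeaud--Schleischitz bounds]
{A short proof of the Bugeaud--Schleischitz bounds for uniform approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\xi$ be a transcendental real number. Bugeaud and Schleischitz showed that
$\widehat{w}_n(\xi)\le n-\frac12+\sqrt{n^2-2n+5/4}$ for $n\ge2$ and that
$\widehat{w}_3(\xi)\le 3+\sqrt2$. We give a short, self-contained proof of both
bounds, in the sharper form found later by Schleischitz. It uses no geometry of
numbers and consists of four applications of one elementary determinant estimate.
\end{abstract}

\maketitle

\section{Introduction}

We write $H(P)$ for the height of a polynomial $P$, that is, for the largest
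absolute value of a coefficient of $P$. Fix an integer $n\ge2$ and a
transcendental real number $\xi$. The uniform exponent $\widehat{w}_n(\xi)$ is the
supremum of the real numbers $w$ with the following property: for every large real
number $X$, some nonzero $Q\in\mathbb{Z}[T]$ satisfies
\begin{equation}\label{eq:def}
\deg Q\le n,\qquad H(Q)\le X,\qquad |Q(\xi)|\le X^{-w}.
\end{equation}
If this is required only for an unbounded set of $X$, one obtains the ordinary
exponent $w_n(\xi)$.

The box principle gives $\widehat{w}_n(\xi)\ge n$, and Davenport and
Schmidt~\cite{DS69} showed that $\widehat{w}_n(\xi)\le 2n-1$. In degree two, the
bound $(3+\sqrt5)/2$ of Arbour and Roy~\cite{AR} is attained by Roy's extremal
numbers~\cite{Roy}. For $n\ge3$, the first improvement on $2n-1$ is due to Bugeaud
and Schleischitz~\cite[Theorem~2.1]{BS}, who proved that
\begin{equation}\label{eq:BS}
\widehat{w}_n(\xi)\le n-\frac12+\sqrt{n^2-2n+\frac54}\quad(n\ge2),
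\qquad \widehat{w}_3(\xi)\le 3+\sqrt2 .
\end{equation}
They bound the quotient $w_n(\xi)/\widehat{w}_n(\xi)$ from above by means of
resultants, and from below by two theorems of Schmidt and
Summerer~\cite{SS1,SS2}, one for general $n$ and one for $n=3$. These theorems come
from the parametric geometry of numbers; see~\cite{GM,Mo} for shorter approaches
to them.

Three later papers contain bounds that imply~\eqref{eq:BS}.
Schleischitz~\cite{S18} obtained inequality~\eqref{eq:main} below, and refined it
in~\cite{S24}. Both papers combine results of~\cite{BS} with the parametric
geometry of numbers, applied to polynomials of degree at most $2n-2$.
Po\"els~\cite{Po} used generalized resultants of three or more linearly independent
polynomials. He reached the bounds $2+\sqrt5$ for $n=3$, then $2n-2$ for $n\ge4$,
and $2n-\frac13n^{1/3}$ for large $n$.

Our aim is a simpler proof of~\eqref{eq:BS}. We claim no new bound, and we do not
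recover the stronger ones of~\cite{Po,S24}. The proof treats all $n\ge2$ at once
and never involves the exponent $w_n$. It assumes only linear algebra and unique
factorization in $\mathbb{Z}[T]$.

\section{Main results}

We establish~\eqref{eq:BS} in the form given in~\cite[Theorem~1.1]{S18}.

\begin{thm}\label{main}
For every integer $n\ge2$ and every transcendental real number $\xi$, we have
\begin{equation}\label{eq:main}
\widehat{w}_n(\xi)\le\theta_n:=\frac{3(n-1)+\sqrt{n^2-2n+5}}{2}.
\end{equation}
In particular, both inequalities in~\eqref{eq:BS} hold.
\end{thm}

Following Davenport and Schmidt~\cite{DS67}, we work with a sequence of minimal
polynomials. Put $P_0=1$. For $i\ge1$, choose $P_i$ of least height among the
nonzero $P\in\mathbb{Z}[T]$ of degree at most $n$ with $|P(\xi)|<|P_{i-1}(\xi)|$.
Such $P$ exist because $P_{i-1}(\xi)\ne0$ and $\mathbb{Z}+\mathbb{Z}\xi$ is dense
in $\mathbb{R}$. Set $H_i=H(P_i)$.

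The theorem comes from two opposite estimates for the growth of the $H_i$. The
constants implied by $\ll$ and $\gg$ may depend on $n$, $\xi$ and $w$. Any further
dependence is shown by a subscript.

\begin{prop}\label{upper}
Suppose that $2n-2<w<\widehat{w}_n(\xi)$. For all large $i$, the polynomial $P_i$
is irreducible over $\mathbb{Q}$ of degree $n$, and
\[
H_{i+1}^{\,w-n}\ll H_i^{\,n-1}.
\]
\end{prop}

\begin{prop}\label{lower}
Suppose that $2n-2<w<\widehat{w}_n(\xi)$. For infinitely many $i$, we have
\[
H_i^{\,w-2n+3}\ll H_{i+1}.
\]
\end{prop}

Both statements are essentially known; see~\cite[Lemma~2.1 and Theorem~4.1]{S24}.
For $n=2$, playing one against the other is the method of~\cite{AR}. Our proof of
Proposition~\ref{upper} is the resultant argument of~\cite{DS69,BS}, applied to
minimal polynomials; compare also~\cite[Section~5]{Po}.

The simplification lies in the proof of Proposition~\ref{lower}, which takes the
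place of the two theorems of Schmidt and Summerer. As Schleischitz~\cite{S18,S24}
observed, the polynomials $T^jP_{i-1}$ and $T^jP_i$ with $0\le j\le n-2$ span a
hyperplane $E_i$ in the space of polynomials of degree at most $2n-2$. From there,
the route in~\cite{S24} has three stages. First, $P_{i-1},P_i,P_{i+1}$ are linearly
independent for infinitely many $i$. Second, by an algebraic lemma, the shifts of
such a triple span the whole space. Third, this is converted into a gap between
$H_i$ and $H_{i+1}$ through successive minima. Po\"els~\cite{Po} uses a determinant
at the last stage, but he too has to find independent polynomials and then prove
that their generalized resultant is nonzero.

We need neither independent triples, nor the algebraic lemma, nor successive
minima. The determinant estimate already required for Proposition~\ref{upper} holds
inside any fixed rational subspace, and so it shows at once that $E_i$ cannot be
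eventually constant. Each change of $E_i$ then supplies a nonzero determinant, for
no other reason than that $E_i$ has codimension one. This carries over to the
hyperplanes $E_i$ an argument used for planes in~\cite{DS67}
and~\cite[Lemma~6]{AR}.

\section{Proofs}

We begin by deriving the theorem from the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\theta_n>2n-2$, we may suppose that $\widehat{w}_n(\xi)>2n-2$. Take any $w$
with $2n-2<w<\widehat{w}_n(\xi)$. Then $w>n$, and Propositions~\ref{upper}
and~\ref{lower} give
\[
H_i^{(w-2n+3)(w-n)}\ll H_{i+1}^{\,w-n}\ll H_i^{\,n-1}
\]
for infinitely many $i$. The $P_i$ are distinct, so $H_i$ tends to infinity. Hence
\[
(w-2n+3)(w-n)\le n-1 .
\]
The larger root of the corresponding quadratic equation is $\theta_n$. Thus
$w\le\theta_n$, which proves~\eqref{eq:main}.

Now $\theta_2=(3+\sqrt5)/2$ is the first bound in~\eqref{eq:BS} for $n=2$, and
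$\theta_3=3+\sqrt2$ is the second bound. For $n\ge3$ we have $n^2-2n+5<n^2$, whence
\[
\theta_n<2n-\frac32<n-\frac12+\sqrt{(n-1)^2+\frac14}.\qedhere
\]
\end{proof}

Both propositions rest on the next lemma. Its proof is the usual column operation,
as in~\cite[Lemma~8]{DS69} and~\cite[Lemmas~4 and~6]{AR}.

\begin{lem}\label{det}
Let $E$ be a subspace of $\mathbb{Q}[T]$ of finite dimension $m\ge1$. Every basis
$F_1,\dots,F_m$ of $E$ consisting of integer polynomials satisfies
\[
\max_{1\le j\le m}\Bigl(|F_j(\xi)|\prod_{l\ne j}H(F_l)\Bigr)\gg_E 1 .
\]
\end{lem}

\begin{proof}
Fix a $\mathbb{Z}$-basis $B_1,\dots,B_m$ of $E\cap\mathbb{Z}[T]$ and write
$F_j=\sum_k a_{jk}B_k$. The $a_{jk}$ are integers with $|a_{jk}|\ll_E H(F_j)$, and
$|\det(a_{jk})|\ge1$. Since $F_j(\xi)=\sum_k a_{jk}B_k(\xi)$, replacing the first
column of $(a_{jk})$ by $(F_j(\xi))_j$ multiplies the determinant by $B_1(\xi)$.
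The new determinant thus has absolute value at least $|B_1(\xi)|$, which is
positive because $\xi$ is transcendental. Expanding it along the first column gives
the lemma.
\end{proof}

Let $V_m$ denote the $m$-dimensional space of rational polynomials of degree less
than $m$. We shall also use three standard facts.

First, by construction, the sequence $(H_i)$ is nondecreasing. Hence
$|P_i(\xi)|/H_i$ is strictly decreasing, and no two of the $P_i$ are proportional.
If $0<w<\widehat{w}_n(\xi)$ and $i$ is large, then~\eqref{eq:def} has a solution
$Q$ for $X=H_i/2$, and $|P_{i-1}(\xi)|\le|Q(\xi)|$ by the minimality of $H_i$.
Therefore
\begin{equation}\label{eq:small}
|P_i(\xi)|<|P_{i-1}(\xi)|\ll H_i^{-w}.
\end{equation}

Second, let $F$ be irreducible over $\mathbb{Q}$ of degree $d\ge1$, and suppose
that $Q\in V_{n+1}$ is not divisible by $F$. Then Sylvester's family
\begin{equation}\label{eq:sylv}
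F,\ TF,\ \dots,\ T^{n-1}F,\qquad Q,\ TQ,\ \dots,\ T^{d-1}Q
\end{equation}
is a basis of $V_{n+d}$. Indeed, if $AF+BQ=0$ with $\deg B<d$, then $F$ divides
$B$, so $A=B=0$. Note that the factors $T^j$ leave heights unchanged and multiply
values at $\xi$ by bounded quantities.

Third, there is a constant $c=c(n)$ in $(0,1]$ such that
\begin{equation}\label{eq:gelfond}
H(FG)\ge c\,H(F)H(G)
\end{equation}
for all real polynomials $F,G$ of degree at most $n$ (Gelfond's lemma). One may
take for $c$ the minimum of the positive continuous function $H(FG)$ on the compact
set where $H(F)=H(G)=1$.

\begin{proof}[Proof of Proposition~\ref{upper}]
We claim that every irreducible element $F$ of $\mathbb{Z}[T]$ of degree $d$, with
$1\le d\le n-1$, satisfies
\begin{equation}\label{eq:low}
|F(\xi)|\,H(F)^{2n-2}\gg1 .
\end{equation}
As $F(\xi)\neq0$, we may discard finitely many $F$ and assume that $H(F)$ is large.
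Let $Q$ solve~\eqref{eq:def} for $X=cH(F)/2$. By~\eqref{eq:gelfond}, $F$ does not
divide $Q$ in $\mathbb{Z}[T]$, nor therefore in $\mathbb{Q}[T]$, by Gauss's lemma.
The basis~\eqref{eq:sylv} of $V_{n+d}$ has at most $2n-1$ members, each of height
at most $H(F)$. So Lemma~\ref{det} gives
\[
1\ll H(F)^{2n-2}\max\{|F(\xi)|,\,H(F)^{-w}\}.
\]
Since $w>2n-2$ and $H(F)$ is large, this proves~\eqref{eq:low}.

If $P_i$ is not irreducible of degree $n$ over $\mathbb{Q}$, then it is a nonzero
integer times a product of at most $n$ such polynomials $F$. In that
case~\eqref{eq:gelfond} and~\eqref{eq:low} yield $|P_i(\xi)|H_i^{2n-2}\gg1$.
By~\eqref{eq:small}, this can happen for only finitely many $i$.

For large $i$ we may thus take $F=P_i$ and $Q=P_{i+1}$ in~\eqref{eq:sylv}, as these
polynomials are not proportional. We apply Lemma~\ref{det} to this basis of
$V_{2n}$. Since $|P_{i+1}(\xi)|/H_{i+1}<|P_i(\xi)|/H_i$, we obtain
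from~\eqref{eq:small} that
\[
1\ll|P_i(\xi)|\,H_i^{\,n-1}H_{i+1}^{\,n}\ll H_i^{\,n-1}H_{i+1}^{\,n-w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $i$ be large and put
\[
\mathcal{B}_i=\{T^jP_{i-1},\ T^jP_i\ :\ 0\le j\le n-2\}.
\]
By Proposition~\ref{upper}, these $2n-2$ polynomials are part of a basis of the
form~\eqref{eq:sylv}. They therefore form a basis of a hyperplane $E_i$ of
$V_{2n-1}$. Their heights are at most $H_i$, and their absolute values at $\xi$ are
$\ll H_i^{-w}$ by~\eqref{eq:small}.

If $E_i$ were equal to a fixed space $E$ for all large $i$, then Lemma~\ref{det}
would give $1\ll_E H_i^{2n-3-w}$, whereas the right-hand side tends to $0$. Hence
$E_{i+1}\ne E_i$ for infinitely many $i$.

For such an $i$, some member of $\mathcal{B}_{i+1}$ lies outside $E_i$, since the
two spaces have the same dimension. It has height at most $H_{i+1}$ and absolute
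value $\ll H_i^{-w}$ at $\xi$. Together with $\mathcal{B}_i$ it forms a basis of
$V_{2n-1}$, and Lemma~\ref{det} gives
\[
1\ll H_i^{-w}\,H_i^{2n-3}\,H_{i+1}.\qedhere
\]
\end{proof}

\end{document}
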